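# A short proof of the classification of modular categories attached to unipotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deshpande proved Drinfeld's conjecture that the modular categories attached to unipotent groups in characteristic $p$ are exactly those of the class $\mathfrak C_p^\pm$. We give a shorter and more elementary proof. The group realizing a given category is obtained by gluing a finite $p$-group to an explicit group of dimension at most two, and then taking a linear span. One construction covers both signs and all primes, and it uses no obstruction theory.

## 1. The theorem and what is new

Fix an algebraically closed field $k$ of characteristic $p>0$, a prime $\ell\ne p$, and a primitive $p$-th root of unity $\zeta$ in $\Lambda=\overline{\mathbb Q}_\ell$. Algebraic groups are smooth and possibly disconnected. Their elements are $k$-points.

For a unipotent group $G$, the category $\mathscr D(G)=D^b_c(G,\Lambda)$ is monoidal under convolution $*$ with compact supports. Its conjugation-equivariant version $\mathscr D_G(G)$ is braided. A *minimal idempotent* is a nonzero object $e\cong e*e$ of $\mathscr D_G(G)$ such that $e*e'$ is $0$ or isomorphic to $e$ for every idempotent $e'$. Boyarchenko and Drinfeld [BD, Theorem 1.15] show that $e[-n_e]$ is perverse for a unique integer $n_e$. They also show that the objects $Y\cong e*Y$ with $Y[-n_e]$ perverse form a modular category $\mathcal M_{G,e}$. The *functional dimension* of $e$ is $d_e=(\dim G-n_e)/2$.

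Write $\mathrm{Vec}(B,Q)$ for the pointed braided category of a quadratic form $Q$ on a finite abelian group $B$. For a sign $\epsilon$, define a metric group $(A_\epsilon,Q_\epsilon)$ by
$$A_+=0,\qquad A_-=\mathbb F_{p^2},\qquad Q_\epsilon(a)=\zeta^{a^{p+1}}.$$
A metric $p$-group has *type $\epsilon$* if it is Witt equivalent to $(A_\epsilon,Q_\epsilon)$, that is, if $I^\perp/I\cong(A_\epsilon,Q_\epsilon)$ for some isotropic subgroup $I$.

As in [De2, Appendix C], the class $\mathfrak C_p^\epsilon$ consists of the modular categories equivalent to an equivariantization $\mathcal B^\Gamma$, where:

- $\Gamma$ is a finite $p$-group and $\mathcal B$ is a faithfully graded braided $\Gamma$-crossed fusion category;
- the neutral component of $\mathcal B$ is $\mathrm{Vec}(B,Q)$, with $(B,Q)$ of type $\epsilon$, and $\Gamma$ acts trivially on $B$;
- $\mathcal B$, which is then pointed, carries the spherical structure in which all simple objects have dimension $1$.

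Call a spherical fusion category *positive* if the dimensions of its simple objects are positive integers. Two spherical structures differ on each simple object by a root of unity, which rescales its dimension. Hence **every braided equivalence between positive modular categories is an equivalence of modular categories.**

**Theorem.** *For a modular category $\mathcal C$ and a sign $\epsilon$, the following are equivalent.*

* **(a)** *$\mathcal C\cong\mathcal M_{G,e}$ for a unipotent group $G$ and a minimal idempotent $e$ with $(-1)^{2d_e}=\epsilon$.*
* **(b)** *$\mathcal C\in\mathfrak C_p^\epsilon$.*
* **(c)** *$\mathcal C$ is positive, and $\mathcal C\boxtimes\mathrm{Vec}(A_\epsilon,Q_\epsilon^{-1})$ is braided equivalent to a Drinfeld center $\mathcal Z(\mathrm{Vec}_E^\omega)$ with $E$ a finite $p$-group.*
* **(d)** *Statement (a) holds with $G$ connected.*

Since (d)⇒(a) is trivial, we prove (a)⇒(b)⇒(c)⇒(d).

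**Previous work.** The implications (a)⇒(b) and (b)⇒(d) were conjectured by Drinfeld [BD06]. They form the main theorem of Deshpande [De2], whose proof is the only one I know. Conditions of the form (c) appear in [DGNO07] and [De2, Appendix C].

The hardest part of [De2] is the realization of $\mathfrak C_p^-$. It runs as follows.

1. Build a group from Witt vectors, together with an outer action of $\Gamma$.
2. Classify crossed extensions by maps to a Picard 2-group, using [ENO].
3. Compare the resulting obstruction in $H^4$ with the Eilenberg–Mac Lane obstruction in $H^3$.
4. Correct the associator, using a separate construction for $\mathfrak C_p^+$.

**What is new** is the proof.

- All four steps above disappear. We write down two pre-crossed modules whose Peiffer identities fail by opposite bilinear forms, so that their fibre product gives a crossed module. The resulting category is identified as a centralizer, with no associator computation (§7).
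- A linear span argument makes the source of any such crossed module connected (§6). This removes the need for Witt vectors.
- In (a)⇒(b), a one-line orthogonality computation replaces the theory of invariant maximal isotropic subgroups in [De2, Appendix A].

From [De2] I keep the ideas of enlarging an admissible pair until its crossed category is pointed, of using the fake Heisenberg group, and of using Chevalley's theorem. No result proved in [De2] is assumed. Crossed modules as models of 3-cocycles go back to [MW]; see [Ba] for their braided categories. Killing a 3-cocycle on a finite cover is a standard device, used for a different realization problem in [EG].

## 2. Quoted results

Besides textbook facts, we use five results. All predate [De2], and the proof there rests on them too.

Let $N\subset G$ be a connected subgroup and $\mathcal L$ a multiplicative local system on $N$. Let $G'$ be the normalizer of $(N,\mathcal L)$, and suppose that $V=G'^\circ/N$ is commutative. Put $c_g(x)=xgx^{-1}g^{-1}$. For $g\in G'^\circ$, the local system $c_g^*\mathcal L$ on $G'^\circ$ descends to a multiplicative local system on $V$. This defines a $G'$-equivariant skew-symmetric homomorphism $\phi:V\to V^*$ to the Serre dual [B, Appendix A]. Here we tacitly pass to perfections. Serre duality is exact and preserves dimension.

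The pair $(N,\mathcal L)$ is *admissible* if $\phi$ is an isogeny and the *Mackey condition* holds: for $g\notin G'$, the local system $\mathcal L$ and its $g$-conjugate are non-isomorphic on $(N\cap g^{-1}Ng)^\circ$. An admissible pair with $G'=G$ is a *Heisenberg pair*.

**(F1)** [BD, §1]. For an admissible pair, $e'=\mathcal L[2\dim N](\dim N)$ is a minimal idempotent on $G'$, and $e=\operatorname{ind}_{G'}^Ge'$ is one on $G$. One has $\mathcal M_{G,e}\cong\mathcal M_{G',e'}$ as modular categories, and $2d_e\equiv\dim V \pmod 2$. Every minimal idempotent arises in this way.

**(F2)** [B, Proposition 7.7]. Let $W\subset V$ be connected, and suppose that the map $W\to W^*$ induced by $\phi$ is zero. Then $\mathcal L$ extends to a multiplicative local system on the preimage of $W$.

**(F3)** [De1]. Take a Heisenberg pair with idempotent $e$, and let $\Gamma=\pi_0(G)$. Then $e\mathscr D(G)$ consists of the complexes that are $(N,\mathcal L)$-equivariant under translation. Its $G^\circ$-conjugation-equivariant objects $Y$ with $Y[-\dim N]$ perverse form a faithfully graded braided $\Gamma$-crossed fusion category $\widetilde{\mathcal M}$, and $\mathcal M_{G,e}\cong\widetilde{\mathcal M}^\Gamma$. Each simple object of $\widetilde{\mathcal M}$ is supported on the preimage of one $G^\circ$-conjugacy class in $G/N$. The neutral component is $\mathrm{Vec}(\ker\phi,Q_\phi)$, where $Q_\phi$ is the quadratic form attached to $\phi$.

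**(F4)** [Da, Theorem 1]. The metric group $(\ker\phi,Q_\phi)$ has type $(-1)^{\dim V}$.

**(F5)** [DGNO, in particular §4.4.10]. A non-degenerate braided fusion category of Frobenius–Perron dimension $|E|^2$ that contains the Tannakian category $\operatorname{Rep}E$ is braided equivalent to $\mathcal Z(\mathrm{Vec}_E^\omega)$ for some $\omega$. Faithful $\Gamma$-extension and $\Gamma$-equivariantization each multiply Frobenius–Perron dimension by $|\Gamma|$.

Put $\wp(t)=t-t^p$. Let $\mathrm{AS}$ be the Artin–Schreier local system on $\mathbb G_a$ defined by $\wp$ and the character $t\mapsto\zeta^t$. Its pullback by $\wp$ is trivial, and its pullback by a nonzero linear form is nontrivial.

## 3. Computing with elements

We do all computations in the following version of Yetter–Drinfeld notation.

Let $\mathcal T$ be an additive $\Lambda$-linear monoidal category, $P$ an abstract group, and $g\mapsto X_g$ a monoidal functor $P\to\mathcal T$. Let $\langle X\rangle\subset\mathcal T$ be the full subcategory of finite direct sums of the $X_g$. For $Y\in\mathcal T$ put
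$$Y(g)=\operatorname{Hom}(X_g,Y).$$
Tensor product gives an associative product $Y(g)\times Z(h)\to(Y\otimes Z)(gh)$, written $(v,w)\mapsto vw$. Right multiplication by $\iota_h=\mathrm{id}\in X_h(h)$ is bijective, because $X_h$ is invertible.

Let $Y\in\mathcal Z(\mathcal T)$, with half-braiding $\sigma:Z\otimes Y\to Y\otimes Z$. For $v\in Y(h)$, define ${}^gv\in Y(ghg^{-1})$ by $\sigma(\iota_gv)=({}^gv)\iota_g$. By the axioms of the center, this is an action of $P$ that is compatible with products and with morphisms in $\mathcal Z(\mathcal T)$. Naturality of $\sigma$ gives
$$\sigma(mv)=({}^gv)\,m\qquad\text{for } m\in Z(g),\ v\in Y(h).\tag{1}$$
If $Z$ also lies in the center, the double braiding of $Z\otimes Y$ is therefore
$$mv\longmapsto({}^{h'}m)({}^gv),\qquad h'=ghg^{-1}.\tag{2}$$

**Lemma 1.** *(i) The monoidal category $\langle X\rangle$ and the functor $X$ are determined by the graded algebra $\bigoplus_g\mathbf 1(g)$ with its $P$-action.*

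*(ii) Suppose $\mathcal T=\langle X\rangle$ is a fusion category with its positive spherical structure. Then the twist of $Y\in\mathcal Z(\mathcal T)$ sends $v\in Y(g)$ to ${}^gv$.*

*Proof.* (i) Every morphism $X_g\to X_h$ is $r\iota_h$ for a unique $r\in\mathbf 1(gh^{-1})$. Composition is given by $(r'\iota_{h'})\circ(r\iota_h)=rr'\iota_{h'}$. By (1), tensor product is given by $(r\iota_h)(r'\iota_{h'})=r({}^hr')\iota_{hh'}$.

(ii) The twist $\theta_Y$ is the partial trace of $\sigma:Y\otimes Y\to Y\otimes Y$ over the second factor. Write $Y=\bigoplus X_{g_i}$, with inclusions $v_i\in Y(g_i)$. By (1), $\sigma(v_iv_j)=({}^{g_i}v_j)v_i$. So only $j=i$ contributes to $\theta_Y\circ v_i$, and it contributes $\dim(X_{g_i})\cdot{}^{g_i}v_i={}^{g_i}v_i$. Any nonzero $v\in Y(g)$ is one of the $v_i$ in a suitable decomposition. ∎

We apply this to a Heisenberg pair $(N,\mathcal L)$ on $G$, with idempotent $e$. The category $e\mathscr D(G)$ is monoidal with unit $e$, and $e*-$ is a monoidal left adjoint to its inclusion in $\mathscr D(G)$ [BD, §2]. The adjunction is given by the arrow $\pi:\delta_1\to e$ corresponding to $1$ in the stalk of $\mathcal L$ at the identity.

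Take $P=G(k)$ and $X_g=e_g:=e*\delta_g$. Then $Y(g)=\operatorname{Hom}(\delta_g,Y)$ is the degree-zero costalk of $Y$ at $g$. If $Y=\mathcal Y[2\dim N](\dim N)$ for a local system $\mathcal Y$ on finitely many cosets of $N$, then $Y(g)$ is the stalk $\mathcal Y_g$. The structures above now have the following meaning.

**(S1)** *The algebra $\bigoplus_g e(g)$ is $\bigoplus_{g\in N}\mathcal L_g$, with product given by the multiplicative structure of $\mathcal L$.*

Indeed, that structure gives $e\boxtimes e\cong\mu^!e$, where $\mu$ is the multiplication of $N$. The adjoint map $e*e\to e$ induces the stated product. It equals the unit constraint, since both lie in the line $\operatorname{Hom}(e*e,e)$ and send $\pi\pi$ to $\pi$.

**(S2)** *An object $Y\in e\mathscr D_G(G)$ lies in the center of $e\mathscr D(G)$, and $v\mapsto{}^gv$ is the action given by its equivariant structure.*

This restates the definition of the braiding $Z*Y\to Y*Z$, which uses only the substitution $(x,y)\mapsto(xyx^{-1},x)$ and the equivariance of $Y$.

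Finally, the twist of $\mathscr D_G(G)$ acts on the stalk at $g$ by the action of $g$. This is its definition [BD, §1.5.4].

## 4. Proof of (a)⇒(b)

Call a Heisenberg pair *central* if $V=G^\circ/N$ is central in $G/N$.

**Proposition 2.** *For a central Heisenberg pair, every simple object of $\widetilde{\mathcal M}$ has the form $e_g$. The category $\mathcal M_{G,e}$ is positive and lies in $\mathfrak C_p^\epsilon$, where $\epsilon=(-1)^{\dim V}$.*

*Proof.* By (F3), a simple object is supported on one coset $Ng$. Being $(N,\mathcal L)$-equivariant, it is $e_g$. So $\widetilde{\mathcal M}$ is pointed. Conjugation preserves each coset $Ng\subset G^\circ$, so $\Gamma$ fixes the classes of simple objects in the neutral component.

Apply Lemma 1(ii) to the group $\{g:e_g\in\widetilde{\mathcal M}\}$. With (S2), it shows that the braided functor $\mathcal M_{G,e}\to\mathcal Z(\widetilde{\mathcal M})$ takes the geometric twist to the positive twist. This functor therefore preserves dimensions, and $\mathcal M_{G,e}$ is positive. The last assertion now follows from (F3) and (F4). ∎

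By (F1), it suffices to prove (a)⇒(b) for Heisenberg pairs. We use induction on $\dim V$. By Proposition 2 we may assume $[G,V]\ne0$.

The group $G$ is nilpotent, so the series of connected groups
$$V\supset[G,V]\supset[G,[G,V]]\supset\cdots$$
has a last nonzero term $W$. Then $G$ acts trivially on $W$, and $W\subset[G,V]$. Put $W^\perp=\ker(V\to V^*\to W^*)$. It has codimension $\dim W$, as does the analogous kernel for any connected subgroup. Equivariance of $\phi$ gives
$$\phi(gv-v)|_W=\bigl(g\phi(v)-\phi(v)\bigr)|_W=0.$$
Thus $W\subset[G,V]\subset W^\perp$. By (F2), $\mathcal L$ extends to a multiplicative local system $\mathcal L'$ on the preimage $N'$ of $W$.

We check that $(N',\mathcal L')$ is admissible. Let $G'$ be its normalizer. Conjugation by $g\in G^\circ$ multiplies $\mathcal L'$ by the pullback of $\pm\phi(g)|_W$. Hence $G'^\circ/N'=W'/W$, where $W'=(W^\perp)^\circ$. The map $W'/W\to(W'/W)^*$ is induced by $\phi$. Its kernel $(W'\cap W'^\perp)/W$ is finite, because $\dim W'^\perp=\dim W$. The Mackey condition holds because $N'$ is connected and normal.

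Let $e'$ be the corresponding idempotent on $G'$, and put $f=\operatorname{ind}_{G'}^Ge'$. Since $\mathcal L'$ extends $\mathcal L$, we have $e*e'\cong e'$. Induction is averaging over conjugation, so it commutes with convolution by the $G$-equivariant object $e$. Hence $e*f\cong f\ne0$, and minimality of $e$ gives $f\cong e$.

By (F1), $\mathcal M_{G,e}\cong\mathcal M_{G',e'}$. The number $\dim(W'/W)=\dim V-2\dim W$ is smaller than $\dim V$ and has the same parity. This completes the induction. ∎

## 5. Proof of (b)⇒(c)

From now on write $A=A_\epsilon$ and $\mathcal A=\mathrm{Vec}(A,Q_\epsilon^{-1})$.

Let $\mathcal C=\mathcal B^\Gamma$ be as in the definition of $\mathfrak C_p^\epsilon$. It is positive. Choose an isotropic $I\subset B$ with $I^\perp/I\cong A$. The graph $L\subset B\oplus A$ of the map $I^\perp\to A$ is isotropic for $Q\cdot Q_\epsilon^{-1}$, and $|L|^2=|B||A|$.

Since $\Gamma$ acts trivially on $B$, it preserves the subcategory $\mathrm{Vec}(L,1)$ of the neutral component of $\mathcal B\boxtimes\mathcal A$. The subcategory
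$$\mathcal E=\mathrm{Vec}(L,1)^\Gamma\subset(\mathcal B\boxtimes\mathcal A)^\Gamma=\mathcal C\boxtimes\mathcal A$$
has a braided fibre functor $\mathcal E\to\mathrm{Vec}(L,1)\to\mathrm{Vec}$. So $\mathcal E\cong\operatorname{Rep}E$ for a $p$-group $E$ of order $|\Gamma||L|$. We have $|E|^2=|\Gamma|^2|B||A|=\operatorname{FPdim}(\mathcal C\boxtimes\mathcal A)$, and (F5) gives (c). ∎

## 6. From crossed modules to connected groups

A *pre-crossed module* is a homomorphism $\partial:M_0\to G_0$, together with an action of $G_0$ on $M_0$ by automorphisms, such that $\partial({}^gm)=g(\partial m)g^{-1}$. It is a *crossed module* if the Peiffer identity ${}^{\partial m}m'=mm'm^{-1}$ holds.

Consider a crossed module of unipotent groups whose scheme-theoretic kernel is a finite constant group $C\subset\Lambda^\times$, fixed pointwise by $G_0$. Put $N_0=\partial M_0$. Then $\mathcal L_0=M_0\times^C\Lambda$ is a $G_0$-equivariant multiplicative local system on $N_0$. Each $m\in M_0$ is a basis vector of its stalk at $\partial m$, compatibly with products and with the action of $G_0$.

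**Proposition 3.** *There are unipotent groups $G_0\subset G\subset U$ with $U$ connected, a connected normal subgroup $N\subset G$, and a $G$-equivariant multiplicative local system $\mathcal L$ on $N$ such that:*

1. *$G=NG_0$, $\ N\cap G_0=N_0$, and $\mathcal L|_{N_0}=\mathcal L_0$ with its multiplicative and $G_0$-equivariant structures;*
2. *in $U$, the pair $(N,\mathcal L)$ has normalizer $G$ and satisfies the Mackey condition.*

*Proof.* Embed $M_0\rtimes G_0$ in a group of unitriangular matrices. Let $J$ be the linear span of the matrices $m-1$ with $m\in M_0$. It is a nilpotent algebra. So $M=1+J$ is a connected unipotent group that contains $M_0$ and is normalized by $G_0$.

Consider the elements $d(m)=m^{-1}\cdot\partial m$ of $M\rtimes G_0$, for $m\in M_0$. They centralize $M_0$ by the Peiffer identity, and hence they centralize $M$ by linearity. It follows that $d$ is a homomorphism. It is a $G_0$-equivariant closed embedding, so its image is normal. Put
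$$G_1=(M\rtimes G_0)/d(M_0).$$
We have $d(M_0)\cap G_0=1$ and $d(M_0)\cap M=C$. So $G_0$ and $N_1=M/C$ embed in $G_1$, with $G_1=N_1G_0$ and $N_1\cap G_0=N_0$.

The group $G_1$ acts on $M$ by conjugation and fixes $C$. So $\mathcal L'=M\times^C\Lambda$ is a $G_1$-equivariant multiplicative local system on $N_1$. The map $M\to G_1$ restricts to $\partial$ on $M_0$, so $\mathcal L'$ restricts to $\mathcal L_0$. Thus $(G_1,N_1,\mathcal L')$ has property 1.

To obtain property 2 as well, we use the device of [De2, §3.1]. Embed $G_1$ in a connected unipotent group $U_1$. By Chevalley's theorem [H, §11.2], $G_1$ is the stabilizer of a line in a representation of $U_1$. Being unipotent, it fixes this line pointwise. So there are a representation $S$ of $U_1$ and a linear form $\xi$ on $S$ whose stabilizer is $G_1$. Put
$$U=S\rtimes U_1,\qquad G=S\rtimes G_1,\qquad N=S\rtimes N_1,\qquad \mathcal L=\xi^*\mathrm{AS}\boxtimes\mathcal L'.$$
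The map $(\xi,\mathrm{id}):G\to\mathbb G_a\times G_1$ is a homomorphism. Hence $\mathcal L$ is multiplicative and $G$-equivariant, and property 1 persists. If $u\in U\setminus G$, then $\xi\circ u\ne\xi$. So $\mathcal L$ and its $u$-conjugate already differ on the connected normal subgroup $S$. This proves property 2. ∎

## 7. Proof of (c)⇒(d)

Write $\mathcal C\boxtimes\mathcal A=\mathcal Z(\mathcal D)$, with $\mathcal D=\mathrm{Vec}_E^\omega$. Since $\mathcal A$ is non-degenerate, $\mathcal C$ is the centralizer of $\mathcal A$ in $\mathcal Z(\mathcal D)$. Let $T=0$ if $\epsilon=+$, and let $T=\mathbb G_a$ if $\epsilon=-$. In both cases $A=\{a\in T:a^{p^2}=a\}$.

### Step 1. An explicit pre-crossed module

Choose an additive map $\kappa:k\to k$ with $\wp\kappa=\mathrm{id}$. For $a,b\in A$ put
$$\beta(a,b)=ab^p-\kappa\wp(ab^p)\ \in\ \ker\wp=\mathbb F_p.$$
This form is biadditive, and $\beta(a,a)=a^{p+1}$. Define two unipotent groups:
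$$H=T\times\mathbb G_a,\qquad (x,s)(y,t)=(x+y,\ s+t+xy^p),$$
$$M_H=A\times\mathbb G_a,\qquad (a,s)(b,t)=(a+b,\ s+t+\kappa(ab^p)).$$
For $\epsilon=-$, the group $H$ is the fake Heisenberg group. Define $\partial:M_H\to H$, an action of $H$ on $M_H$, and an invariant homomorphism $\nu:M_H\to A$ by
$$\partial(b,t)=(b,\wp(t)),\qquad{}^{(x,s)}(b,t)=(b,t+xb^p),\qquad\nu(b,t)=b.$$
In $H$, conjugation by $(x,s)$ sends $(y,t)$ to $(y,t+xy^p-x^py)$. For $b\in A$ we have $xb^p-x^pb=\wp(xb^p)$, so $\partial$ is equivariant. In $M_H$, conjugation by $(a,s)$ sends $(b,t)$ to $(b,t+\kappa\wp(ab^p))$. Therefore
$${}^{\partial n}n'=\bigl(0,\beta(\nu n,\nu n')\bigr)\cdot nn'n^{-1}\qquad(n,n'\in M_H).\tag{3}$$
The kernel of $\partial$ is $0\times\mathbb F_p$.

### Step 2. A finite pre-crossed module with the opposite defect

A pointed braided category is determined by its quadratic form. So we may take $\mathcal A$ to have simple objects $Z_a$, with $Z_a\otimes Z_b=Z_{a+b}$, trivial associator, and braiding $\zeta^{-\beta(a,b)}$.

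The classes of the $Z_a$ in $\mathcal D$ give a homomorphism from $A$ to the center of $E$. If $Z_a\cong\mathbf 1$ in $\mathcal D$, then its self-braiding $\zeta^{-a^{p+1}}$ is trivial, so $a=0$. We therefore regard $A$ as a central subgroup of $E$.

There is a surjection of finite $p$-groups $P\to E$ that kills the class $\omega$. Indeed, $\omega$ comes from $H^3(E,\mu)$, where $\mu=\mu_{|E|}(\Lambda)$. The module $F=\operatorname{Maps}(E,\mu)$ has no higher cohomology, so this class is the image of some $\alpha\in H^2(E,F/\mu)$ under the connecting map. The extension $P$ of $E$ defined by $\alpha$ kills $\alpha$, and hence kills $\omega$.

Thus $P\to E$ lifts to a monoidal functor $X:P\to\mathcal D$, with $\langle X\rangle=\mathcal D$. We use the notation of §3 for it.

The nonzero elements of the spaces $Z_a(g)$, for $a\in A$ and $g\in P$, form a group $\widehat M$ on which $P$ acts. For $m\in Z_a(g)$ put $\partial m=g$ and $\nu m=a$. Then $\partial$ is a pre-crossed module and $\nu$ is an invariant homomorphism. Formula (1) for the braiding of $\mathcal A$ says exactly that
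$${}^{\partial m}m'=\zeta^{-\beta(\nu m,\nu m')}\,mm'm^{-1}\qquad(m,m'\in\widehat M).\tag{4}$$

The group $\widehat M$ is a central extension by $\Lambda^\times$ of the preimage $R\subset P$ of $A$. Put $q=p|R|$. The map $m\mapsto m^q$ is a homomorphism $\widehat M\to\Lambda^\times$, being the $p$-th power of the transfer [R, 10.1.3]. Let $M_P$ be its kernel. It is $P$-stable, it meets $\Lambda^\times$ in $\mu_q$, and it maps onto $R$ because $\Lambda^\times$ is divisible. So $M_P\to P$ is a pre-crossed module of finite $p$-groups that has kernel $\mu_q$ and satisfies (4).

### Step 3. Gluing

Using $\nu$ on both factors, put
$$G_0=P\times H,\qquad M_0=(M_P\times_AM_H)\big/\{(\zeta^{-t},(0,t)):t\in\mathbb F_p\}.$$
Define $\partial$ and the action of $G_0$ componentwise. The defects in (3) and (4) cancel in the quotient. So **$M_0\to G_0$ is a crossed module**. Its kernel is $\mu_q$, which $G_0$ fixes. Its image is
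$$N_0=\{(g,(a,t)):\ a\in A,\ g\text{ maps to }a\text{ in }E\}.$$

Let $G\subset U$ and $(N,\mathcal L)$ be given by Proposition 3. Then
$$G^\circ=NH,\qquad N\cap H=0\times\mathbb G_a,\qquad N\cap P=\ker(P\to E),$$
and $\mathcal L$ restricts to $\mathrm{AS}$ on $N\cap H$. Also $G/N=(E\times T)/A$, with $A$ embedded diagonally. Hence $V=G^\circ/N=T$ is central in $G/N$, and $\Gamma=\pi_0(G)=E/A$.

Let $g=(g_0,(y,t))\in G_0$. The commutator map $c_g$ sends $(x,s)\in H$ to $(0,xy^p-x^py)\in N\cap H$, and
$$xy^p-x^py=x\,(y^p-y^{1/p})+\wp(xy^{1/p}).$$
Consequently
$$(c_g|_H)^*\mathcal L\text{ is trivial}\iff y\in A\iff g\in NP.\tag{5}$$
Taking $g\in H$ gives $\ker\phi=A$. So $(N,\mathcal L)$ is a central Heisenberg pair on $G$ and an admissible pair on $U$.

Let $e$ be its idempotent on $G$. By (F1), $f=\operatorname{ind}_G^Ue$ is a minimal idempotent on the connected group $U$, with $(-1)^{2d_f}=\epsilon$ and $\mathcal M_{U,f}\cong\mathcal M_{G,e}$. It remains to prove that $\mathcal M_{G,e}\cong\mathcal C$.

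### Step 4. The category $\mathcal M_{G,e}$ embeds in $\mathcal Z(\mathcal D)$

For $g\in P$, compare the space $\mathbf 1(g)$ computed in $\mathcal D$ with the space $e(g)$. Both vanish unless $g\in\ker(P\to E)$. In that case they are lines, spanned respectively by an element $m\in M_P$ over $g$ and by $(m,1)\in M_0$. By (S1) and (S2), the map $m\mapsto(m,1)$ extends to a $P$-equivariant isomorphism of graded algebras.

Lemma 1(i) now identifies $\mathcal D$ with the full subcategory of $e\mathscr D(G)$ formed by sums of the $e_g$ with $g\in P$. Under this identification $X_g=e_g$.

Suppose $e_g\in\widetilde{\mathcal M}$. We may assume $g\in G_0$, since the class of $e_g$ depends only on $Ng$. By equivariance, the pullback of $e_g$ to $H$ along $x\mapsto xgx^{-1}=c_g(x)g$ is constant. So $g\in NP$ by (5). Proposition 2 then shows that the underlying complex of every $Y\in\mathcal M_{G,e}$ lies in $\mathcal D$. By (S2) we obtain a braided functor
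$$\mathcal M_{G,e}\longrightarrow\mathcal Z(\mathcal D).$$

This functor is clearly faithful. To see that it is full, take a morphism of underlying complexes that commutes with the half-braidings. It commutes with $P$ on the stalks at points of $P$. These points meet every component of the supports of our shifted local systems, so the morphism is $P$-equivariant. It is automatically equivariant under the connected group $G^\circ$, and $G=G^\circ P$.

### Step 5. The image is $\mathcal C$

We show that each $Y\in\mathcal M_{G,e}$ centralizes each $Z_a$. Choose $u=(m,n)\in M_0$ with $m\in Z_a(g)$ for some $g\in P$. Let $h\in P$ and $v\in Y(h)$, and put $h'=ghg^{-1}$.

The group $H$ is connected and centralizes $h$, so it acts trivially on $Y(h)$. Since $\partial u=(g,\partial n)$, we get
$${}^{\partial u}v={}^gv,\qquad(\partial u)h(\partial u)^{-1}=h'.$$
The unit object $e$ has trivial double braiding with $Y$. So (2), applied to $u\in e(\partial u)$, gives
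$$({}^{h'}u)({}^gv)=uv.$$
The element $h'\in P$ acts trivially on $M_H$. Hence $u^{-1}\cdot{}^{h'}u=(r,1)$, where $r=m^{-1}\cdot{}^{h'}m$. Multiplying the last display on the left by $u^{-1}$ gives $r\cdot{}^gv=v$, which is an identity in $\mathcal D$. Multiplying this on the left by $m$ gives
$$({}^{h'}m)({}^gv)=mv.$$
By (2), the double braiding of $Z_a\otimes Y$ fixes $mv$. Since $m$ is an isomorphism and $Y$ is a sum of objects $X_h$, the double braiding is the identity.

Thus $\mathcal M_{G,e}$ embeds in the centralizer $\mathcal C$ of $\mathcal A$. By (F3) and (F5),
$$\operatorname{FPdim}\mathcal M_{G,e}=|E/A|^2\,|A|=|E|^2/|A|=\operatorname{FPdim}\mathcal C,$$
so the embedding is a braided equivalence. Both categories are positive, by Proposition 2 and hypothesis (c). It is therefore an equivalence of modular categories. This proves (d), and the theorem. ∎

## References

- **[B]** M. Boyarchenko, *Characters of unipotent groups over finite fields*, Selecta Math. 16 (2010), 857–933; arXiv:0712.2614.
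- **[Ba]** P. Bantay, *Characters of crossed modules and premodular categories*, arXiv:math/0512542.
- **[BD06]** M. Boyarchenko, V. Drinfeld, *A motivated introduction to character sheaves and the orbit method for unipotent groups in positive characteristic*, arXiv:math/0609769.
- **[BD]** M. Boyarchenko, V. Drinfeld, *Character sheaves on unipotent groups in positive characteristic: foundations*, Selecta Math. 20 (2014); arXiv:0810.0794.
- **[Da]** S. Datta, *Metric groups attached to skew-symmetric biextensions*, Transform. Groups 15 (2010); arXiv:0809.5082.
- **[De1]** T. Deshpande, *Heisenberg idempotents on unipotent groups*, Math. Res. Lett. 17 (2010), 415–434; arXiv:0907.3344.
- **[De2]** T. Deshpande, *Modular categories associated to unipotent groups*, Selecta Math. 20 (2014); arXiv:1201.6473.
- **[DGNO07]** V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *Group-theoretical properties of nilpotent modular categories*, arXiv:0704.0195.
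- **[DGNO]** V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010), 1–119.
- **[EG]** D. E. Evans, T. Gannon, *Reconstruction and local extensions for twisted group doubles, and permutation orbifolds*, Trans. Amer. Math. Soc. 375 (2022); arXiv:1804.11145.
- **[ENO]** P. Etingof, D. Nikshych, V. Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. 1 (2010); arXiv:0909.3140.
- **[H]** J. E. Humphreys, *Linear Algebraic Groups*, Springer.
- **[MW]** S. Mac Lane, J. H. C. Whitehead, *On the 3-type of a complex*, Proc. Nat. Acad. Sci. USA 36 (1950), 41–48.
- **[R]** D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer.
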